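\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\Fqk}{\mathbb{F}_{q^k}}
\newcommand{\Fqr}{\mathbb{F}_{q^r}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{External sublines and tangent subplanes\\
in the Andr\'e/Bruck-Bose representation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rottey, Sheekey and Van de Voorde characterised the normal rational curves and
scrolls of $\PG(2n,q)$ that represent external $\Fq$-sublines and tangent
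$\Fq$-subplanes of $\PG(2,q^n)$. We derive both characterisations from the
factor theorem for polynomials. The proof needs no counting, no group action
and no distinction of cases.
\end{abstract}

\section{Preliminaries}

The \emph{Andr\'e/Bruck-Bose representation} (\emph{ABB-representation}) models
the plane $\PG(2,q^n)$ inside $\PG(2n,q)$. It turns an $\Fq$-subline external
to the line at infinity into a normal rational curve, and an $\Fq$-subplane
tangent to that line into a normal rational scroll. One would like to know
exactly which curves and scrolls occur. The answer is classical for $n=2$ (see
\cite{BE}) and is due to Barwick and Jackson for $n=3$ \cite{BJ1,BJ2}. For
arbitrary $n$ and $q\geq n$ it was found by Rottey, Sheekey and Van de Voorde
\cite[Theorems 2.6 and 3.5]{RSV}. The degrees of the curves were also determined
by Lavrauw and Zanella \cite{LZ}, and the link between sublines and normal
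rational curves goes back to work of Havlicek \cite{Havlicek} and Herzer
\cite{Herzer} on chain geometries.

The harder half of each theorem is that every curve or scroll with the stated
properties comes from a subgeometry. In \cite{RSV} this is shown by counting.
The counts rest on the induced action of the stabiliser of the line at infinity,
on uniqueness statements for curves and for scrolls, and on an orbit count for
$\PGL(2,q)$; the quadratic case for subplanes is quoted from \cite{BE}. Denaux,
D'haeseleer and Van de Voorde \cite[Lemma 2.1]{DDV} later wrote down the curves
at infinity explicitly, again identifying them by a uniqueness theorem.

We read the subgeometry off from the curve or scroll instead. A curve is given
by a polynomial with vector coefficients, and its extension meets an indicator
space only if this polynomial has a large prescribed factor (Lemma
\ref{factor}). The quotient is linear, and it parametrises the subline we are
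looking for. For a scroll, the second directrix has the same factor, and its
quotient is the point of tangency. Our coordinates are those of \cite{RSV}, and
so is the idea of clearing denominators by a product of conjugates when passing
from a subgeometry to its image. What we add is that the factor theorem reverses
this step.

Subsections \ref{ABB} and \ref{indicator} fix the coordinates. External sublines
are treated in Section \ref{sublines} (Theorem \ref{externalsubline}) and
tangent subplanes in Section \ref{subplanes} (Theorem \ref{tangentsubplane}).
No result of \cite{RSV} is used. Its other characterisations, in which the
images are affine subspaces or sets of spread elements, are not discussed here.

\subsection{The Andr\'e/Bruck-Bose representation of $\PG(2,q^n)$}\label{ABB}

Let $n\geq2$, $V=\Fqn^2$ and $W=V\times\Fq$. The plane $\PG(2,q^n)$ is defined
by the $\Fqn$-vector space $V\times\Fqn$, and $\Sigma=\PG(2n,q)$ by the
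$\Fq$-vector space $W$. The vectors with last coordinate zero give the line
$l_\infty$ of the plane and the hyperplane $H_\infty$ of $\Sigma$. We often name
a point by a vector defining it.

The ABB-representation \cite{Andre,BB} sends the affine point $(a,1)_{\Fqn}$ to
the affine point $(a,1)_{\Fq}$. We denote both points by $a\in V$, so that on
affine points the representation is the identity map of $V$.

For a divisor $k$ of $n$ and a non-zero $v\in V$, put
\[
E_v=\{(\lambda v,0)_{\Fq}\mid \lambda\in\Fqk^*\}.
\]
These $(k-1)$-spaces form a Desarguesian spread $\D_k$ of $H_\infty$. The
elements of $\D=\D_n$ represent the points of $l_\infty$. Note that $E_v$ and
$E_w$ lie in different elements of $\D$ precisely when $v$ and $w$ are
independent over $\Fqn$.

For $r\mid n$, an \emph{$\Fqr$-subline} (\emph{$\Fqr$-subplane}) consists of the
points given by the $\Fqr$-span of two (three) vectors independent over $\Fqn$.
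As a subgeometry is determined by a frame, an $\Fq$-subline or $\Fq$-subplane
lies in just one $\Fqr$-subline or $\Fqr$-subplane, namely the one spanned by
the same vectors.

\subsection{Coordinates for the indicator sets}\label{indicator}

Write the vectors of $\Sigma^*=\PG(2n,q^n)$ as $(z_0,\ldots,z_{n-1};c)$, with
\emph{blocks} $z_j\in V$ and $c\in\Fqn$. Taking powers coordinatewise, define
\begin{align*}
\iota(v,c)&=(v,v^q,\ldots,v^{q^{n-1}};c)\qquad\text{for }(v,c)\in W,\\
(z_0,\ldots,z_{n-1};c)^\sigma&=(z_{n-1}^q,z_0^q,\ldots,z_{n-2}^q;c^q).
\end{align*}
The $\Fq$-linear map $\iota$ embeds $\Sigma$ as the subgeometry of $\Sigma^*$
fixed by $\sigma$. In particular, it takes $\Fq$-independent vectors to
$\Fqn$-independent vectors. The \emph{extension} $E^*$ of a subspace $E$ of
$\Sigma$ is the span of $\iota(E)$.

The \emph{indicator set} of $\D_k$ is
$\{\Pi,\Pi^\sigma,\ldots,\Pi^{\sigma^{k-1}}\}$, where $\Pi$ is the subspace
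\[
\Pi:\qquad c=0,\qquad z_j=0\ \text{ whenever }k\nmid j.
\]
The space $\Pi^{\sigma^i}$ uses only the blocks $j\equiv i\pmod k$, so these $k$
spaces are independent.

Let $p$ be the vector obtained from $\iota(v,0)$ by replacing the blocks with
$k\nmid j$ by zero. Then
$\iota(\lambda v,0)=\sum_{i=0}^{k-1}\lambda^{q^i}p^{\sigma^i}$ for
$\lambda\in\Fqk$. Comparing dimensions, $E_v^*$ is spanned by $P=(p)_{\Fqn}$ and
its conjugates $P^\sigma,\ldots,P^{\sigma^{k-1}}$, and hence
$E_v^*\cap\Pi=\{P\}$. These are the \emph{conjugate points generating} $E_v$.
(In \cite{RSV}, the letter $\Pi$ stands for the subgeometry of our $\Pi$ fixed
by $\sigma^k$. This makes no difference, since $P$ is fixed by $\sigma^k$.)

\section{The ABB-representation of sublines}\label{sublines}

\subsection{Coordinates for external sublines}

\begin{lemma}\label{sublinecoordinates}
The $\Fq$-sublines external to $l_\infty$ are precisely the sets
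\[
L_\omega(a,v)=\{a\}\cup\Big\{a+\frac{v}{t-\omega}\ \Big|\ t\in\Fq\Big\},
\]
where $a,v\in V$, $v\neq0$ and $\omega\in\Fqn\setminus\Fq$. If
$\Fq(\omega)=\Fqk$, then the smallest tangent subline containing $L_\omega(a,v)$
is an $\Fqk$-subline.
\end{lemma}

\begin{proof}
A subline not contained in $l_\infty$ is spanned by vectors $x,y$ with $x$
affine. After multiplying both by the same scalar we can write $x=(a,1)$ and
$y=(v,0)-\omega x$, and independence means that $v\neq0$. The points of the
subline are $x$ and
\[
tx+y=\big((t-\omega)a+v,\ t-\omega\big),\qquad t\in\Fq.
\]
The $\Fqr$-subline containing it is obtained by taking $t\in\Fqr$, so it meets
$l_\infty$ if and only if $\omega\in\Fqr$. Both assertions follow.
\end{proof}

\subsection{Normal rational curves meeting an indicator space}

\begin{definition}
Let $f=e_0+e_1T+\cdots+e_dT^d$, where $e_0,\ldots,e_d\in W$ are independent over
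$\Fq$, and put $f(\infty)=e_d$. The \emph{normal rational curve $\C$ of degree
$d$} defined by $f$ consists of the points $f(t)$, $t\in\Fq\cup\{\infty\}$. The
\emph{space} of $\C$ is the $d$-space $\langle e_0,\ldots,e_d\rangle$. The
\emph{extension} $\C^*$ consists of the points $f^*(t)$,
$t\in\Fqn\cup\{\infty\}$, where $f^*=\sum_i\iota(e_i)T^i$.
\end{definition}

As in \cite{RSV}, a curve is thus extended by enlarging the range of its
parameter. A condition on a curve is said to hold if it holds for some defining
polynomial (see Remark \ref{smallq}). The vectors $\iota(e_i)$ are independent
and fixed by $\sigma$, so
\begin{equation}\label{conjugate}
f^*(t)\neq0\quad\text{and}\quad f^*(t)^\sigma=f^*(t^q),
\qquad\text{where }\infty^q=\infty.
\end{equation}
We also write $f=(u,c)$, where $u$ is a pair of polynomials over $\Fqn$ and $c$
is a polynomial over $\Fq$.

From now on, $k\geq2$ is a divisor of $n$. To an element $\omega$ with
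$\Fq(\omega)=\Fqk$ we attach the monic polynomials
\[
g=\prod_{i=1}^{k-1}\big(T-\omega^{q^i}\big)\qquad\text{and}\qquad
M=(T-\omega)\,g .
\]
Thus $M$ is the minimal polynomial of $\omega$ over $\Fq$. The next lemma is the
key to both theorems.

\begin{lemma}\label{factor}
Let $\Fq(\omega)=\Fqk$ and let $f=(u,c)$ define a normal rational curve. Then
$f^*(\omega)\in\Pi$ if and only if $c(\omega)=0$ and $g$ divides $u$.
\end{lemma}

\begin{proof}
Write $u=\sum_i u_iT^i$. The last coordinate of $f^*(\omega)$ is $c(\omega)$,
and its block $j$ is
\[
\sum_i u_i^{q^j}\omega^i=\Big(u\big(\omega^{q^{n-j}}\big)\Big)^{q^j}.
\]
As $j$ runs through the indices not divisible by $k$, the element
$\omega^{q^{n-j}}$ runs through the roots of $g$. These roots are simple, so the
corresponding blocks all vanish if and only if $g$ divides $u$.
\end{proof}

For $a,v\in V$ with $v\neq0$, define
\[
h_v=g\cdot(v,0)\qquad\text{and}\qquad f_{a,v}=M\cdot(a,1)+h_v .
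\]

\begin{lemma}\label{models}
Let $\Fq(\omega)=\Fqk$.
\begin{itemize}
\item[{\rm(a)}] The polynomial $h_v$ defines a normal rational curve of degree
$k-1$ with space $E_v$, and $f_{a,v}$ defines one of degree $k$ with space
$\langle(a,1),E_v\rangle$.
\item[{\rm(b)}] The points $f_{a,v}^*(\omega^{q^i})=h_v^*(\omega^{q^i})$,
$0\leq i<k$, are the conjugate points $P^{\sigma^i}$ generating $E_v$.
\item[{\rm(c)}] The curve defined by $f_{a,v}$ is the ABB-representation of
$L_\omega(a,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g_i$ and $M_i$ be the coefficients of $T^i$ in $g$ and $M$. We have
$g_{k-1}=1$ and $g_{i-1}=\omega g_i+M_i$. Hence $g_{k-1},\ldots,g_0$ are monic
polynomials in $\omega$ over $\Fq$ of degrees $0,\ldots,k-1$, and so form an
$\Fq$-basis of $\Fqk$. This proves the claim for $h_v$. The leading coefficient
of $f_{a,v}$ is $(a,1)$, and its other coefficients differ from those of $h_v$
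by $\Fq$-multiples of $(a,1)$. This proves the claim for $f_{a,v}$.

(b) The point $h_v^*(\omega)$ lies in $E_v^*$ by (a) and in $\Pi$ by Lemma
\ref{factor}, so it equals $P$. Now use \eqref{conjugate} and
$f_{a,v}^*=M\cdot\iota(a,1)+h_v^*$.

(c) We have $f_{a,v}(\infty)=(a,1)$. For $t\in\Fq$ we have $M(t)\in\Fq^*$ and
$f_{a,v}(t)=M(t)\big(a+\frac{v}{t-\omega},\,1\big)$.
\end{proof}

\begin{lemma}\label{rigid}
Let $f$ define a normal rational curve of degree $k$ whose space is not
contained in $H_\infty$. If $f^*(\omega)\in\Pi$ for some
$\omega\in\Fqn\cup\{\infty\}$, then $\Fq(\omega)=\Fqk$ and $f$ is an
$\Fq$-multiple of some $f_{a,v}$.
\end{lemma}

\begin{proof}
By \eqref{conjugate}, the points $f^*(\omega^{q^i})$, $0\leq i<k$, lie in the
pairwise disjoint spaces $\Pi^{\sigma^i}$. So $\omega\neq\infty$, and $\omega$
has at least $k$ conjugates. Write $f=(u,c)$. Then $c$ is a non-zero polynomial
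over $\Fq$ of degree at most $k$, and $c(\omega)=0$. Therefore
$\Fq(\omega)=\Fqk$, and after rescaling $f$ we have $c=M$.

By Lemma \ref{factor}, $g$ divides $u$. The quotient has degree at most $1$, so
it can be written as $(T-\omega)a+v$ with $a,v\in V$. Thus
$f=M\cdot(a,1)+g\cdot(v,0)$. Finally $v\neq0$, since the coefficients of $f$ are
not all $\Fq$-multiples of $(a,1)$.
\end{proof}

\subsection{Sublines disjoint from $l_\infty$}

\begin{theorem}[{\cite[Theorem 2.6]{RSV}}]\label{externalsubline}
A point set $\C$ of $\PG(2n,q)$ represents an $\Fq$-subline $m$ external to
$l_\infty$ if and only if, for some divisor $k\geq2$ of $n$,
\begin{itemize}
\item[{\rm(i)}] $\C$ is a normal rational curve of degree $k$ whose space meets
$H_\infty$ in an element of $\D_k$, and
\item[{\rm(ii)}] $\C^*$ meets the indicator set of $\D_k$ in $k$ conjugate
points.
\end{itemize}
When these conditions hold, the smallest tangent subline containing $m$ is an
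$\Fqk$-subline.
\end{theorem}

\begin{proof}
Let $m=L_\omega(a,v)$ and $\Fq(\omega)=\Fqk$. By Lemma \ref{models}, the image
of $m$ is the curve defined by $f_{a,v}$, and it satisfies (i). The points of
its extension in $H_\infty^*$ correspond to the roots of $M$, so (ii) follows
from Lemma \ref{models}(b).

Conversely, if $\C$ satisfies (i) and (ii), then by Lemma \ref{rigid} it is
defined by some $f_{a,v}$ with $\Fq(\omega)=\Fqk$. By Lemma \ref{models}(c) it
represents $L_\omega(a,v)$, and Lemma \ref{sublinecoordinates} gives the last
assertion.
\end{proof}

\begin{remark}\label{smallq}
The hypothesis $q\geq n$ of \cite{RSV} is not used in this paper. It ensures
that the space of each curve is the span of its points, so under this hypothesis
Theorems \ref{externalsubline} and \ref{tangentsubplane} are exactly the
theorems of \cite{RSV}. If $q<d$, the $q+1$ points of a curve of degree $d$ span
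only a $q$-space (compare \cite{LZ}), and the theorems are statements about
parametrised curves. The point set of a curve determines its extension when
$q\geq d+2$ \cite[Theorem 21.1.1]{Hirschfeld}, but need not do so for smaller
$q$. We do not need this uniqueness, because our converses apply to every
parametrisation satisfying the conditions. The value $k=1$, which would give
tangent sublines, is tacitly excluded in \cite{RSV}.
\end{remark}

\section{The ABB-representation of subplanes}\label{subplanes}

\subsection{Coordinates for tangent subplanes}

\begin{lemma}\label{subplanecoordinates}
The affine parts of the $\Fq$-subplanes tangent to $l_\infty$ are precisely the
sets
\[
B_\omega(a,v,w)=\{a+sw\mid s\in\Fq\}\cup
\Big\{a+\frac{v+sw}{t-\omega}\ \Big|\ s,t\in\Fq\Big\},
\]
where $a\in V$, the vectors $v,w\in V$ are independent over $\Fqn$, and
$\omega\in\Fqn\setminus\Fq$. If $\Fq(\omega)=\Fqk$, then the smallest secant
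subplane containing such a subplane is an $\Fqk$-subplane.
\end{lemma}

\begin{proof}
A subplane with a point on $l_\infty$ is spanned by vectors $x,y,z$ with $x$
affine and $z$ on $l_\infty$. After a common rescaling, $x=(a,1)$,
$y=(v,0)-\omega x$ and $z=(w,0)$. These vectors are independent if and only if
$v$ and $w$ are. The last coordinate of $\alpha x+\beta y+\gamma z$ is
$\alpha-\beta\omega$. So the $\Fqr$-subplane spanned by $x,y,z$ is secant if
$\omega\in\Fqr$, and tangent otherwise. For $r=1$, its points other than $z$ are
$x+sz$ and $tx+y+sz$ with $s,t\in\Fq$, and when $\omega\notin\Fq$ these form
$B_\omega(a,v,w)$.
\end{proof}

\subsection{Tangent subplanes}

\begin{definition}
Let $f$ and $h$ define normal rational curves $\C$ and $\N$ with disjoint
spaces. The lines $\langle f(t),h(t)\rangle$, $t\in\Fq\cup\{\infty\}$, form a
\emph{normal rational scroll} with \emph{directrices} $\C$ and $\N$. Its
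\emph{extension} consists of the lines $\langle f^*(t),h^*(t)\rangle$,
$t\in\Fqn\cup\{\infty\}$.
\end{definition}

In \cite{RSV} the point $f(t)$ is joined to $h(\psi(t))$ for some
$\psi\in\PGL(2,q)$. This gives the same scrolls and the same extensions, since
$h\circ\psi$ is again a defining polynomial of $\N$ once denominators are
cleared.

\begin{theorem}[{\cite[Theorem 3.5]{RSV}}]\label{tangentsubplane}
A set $S$ of affine points of $\PG(2n,q)$ represents the affine part of an
$\Fq$-subplane $\mu$ tangent to $l_\infty$ if and only if $S$ is the affine part
of a normal rational scroll with directrices $\C$ and $\N$ such that, for some
divisor $k$ of $n$, the following hold.
\begin{itemize}
\item[{\rm(S1)}] The curve $\C$ has degree $k$ and consists of affine points.
Its space meets $H_\infty$ in an element $E_1$ of $\D_k$, and $\C^*$ passes
through the conjugate points $P,P^\sigma,\ldots,P^{\sigma^{k-1}}$ generating
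$E_1$.
\item[{\rm(S2)}] The curve $\N$ has degree $k-1$. Its space is an element $E_2$
of $\D_k$, and $\N^*$ passes through the conjugate points
$Q,Q^\sigma,\ldots,Q^{\sigma^{k-1}}$ generating $E_2$. The spaces $E_1$ and
$E_2$ lie in different elements of $\D$.
\item[{\rm(S3)}] For each $i$, the line
$\langle P^{\sigma^i},Q^{\sigma^i}\rangle$ of the indicator space
$\Pi^{\sigma^i}$ belongs to the extension of the scroll.
\end{itemize}
When these conditions hold, the smallest secant subplane containing $\mu$ is an
$\Fqk$-subplane.
\end{theorem}

\begin{proof}
Suppose that $\mu$ has affine part $B_\omega(a,v,w)$, and let
$\Fq(\omega)=\Fqk$. By Lemma \ref{models}, the curves defined by $f_{a,v}$ and
$h_w$ satisfy (S1) and (S2), with $E_1=E_v$ and $E_2=E_w$. In particular their
spaces are disjoint, so they define a scroll. By Lemma \ref{models}(b), the line
of the extension with parameter $\omega^{q^i}$ is
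$\langle P^{\sigma^i},Q^{\sigma^i}\rangle$, which gives (S3). The affine points
of the scroll are
\begin{equation}\label{scroll}
f_{a,v}(t)+s\,h_w(t)=
\begin{cases}
M(t)\Big(a+\dfrac{v+sw}{t-\omega},\,1\Big)&\text{if }t\in\Fq,\\[2ex]
(a+sw,\,1)&\text{if }t=\infty,
\end{cases}
\end{equation}
with $s\in\Fq$. They form exactly the set $B_\omega(a,v,w)$.

Conversely, let $f$ and $h$ define a scroll satisfying (S1)--(S3), with affine
part $S$. Then $k\geq2$, since every line meets $H_\infty$. By (S3), some line
$\langle f^*(\omega),h^*(\omega)\rangle$ of the extension lies in $\Pi$. Lemma
\ref{rigid} shows that $\Fq(\omega)=\Fqk$ and that, after rescaling,
$f=f_{a,v}$. By Lemma \ref{factor}, applied with the same $\omega$, the
polynomial $g$ divides $h$. As $h$ has degree $k-1$ and last coordinate zero,
$h=h_w$ for some $w\neq0$. Hence $E_1=E_v$ and $E_2=E_w$, and $v,w$ are
independent over $\Fqn$ by (S2). Now \eqref{scroll} gives $S=B_\omega(a,v,w)$.
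By Lemma \ref{subplanecoordinates}, this is the affine part of a tangent
subplane, and the smallest secant subplane containing it is an $\Fqk$-subplane.
\end{proof}

\begin{remark}
The proofs show that most of the conditions are redundant. Let $k\geq2$, and let
$\C$ be a normal rational curve of degree $k$ not contained in $H_\infty$. A
single point of $\C^*$ in $\Pi$ already forces (i) and (ii). If $\C$ is a
directrix of a scroll whose other directrix has degree $k-1$ and space contained
in $H_\infty$, then a single line of the extension in $\Pi$ forces (S1)--(S3),
apart from the requirement that $E_1$ and $E_2$ lie in different elements of
$\D$.
\end{remark}

\end{document}
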